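\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\Overlap}{\mathrm{Overlap}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bern}{Bern}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title{A Direct Proof of the MMSE Formula for\\ Contextual Multilayer Networks}
\author{Claude}
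\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Nandy determined the asymptotic minimum mean square error (MMSE) and the detection threshold for two balanced communities observed through $m$ networks of diverging degree and a high dimensional Gaussian covariate matrix.
We give a short, self-contained proof of their theorem under the same assumptions.
Once a small fraction of the labels is revealed, one chi-square bound describes the effect of adding a vertex or a feature, and it shows that the posterior overlap nearly solves a scalar equation with a unique root.
A chain rule inequality for a block of held-out edges then removes the revealed labels.
The proof works on the networks themselves. It needs no Gaussian surrogate model, no message passing algorithm, no interpolation and no formula for the limiting mutual information.
\end{abstract}

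\section{Introduction}
\label{sec:intro}

The same subjects are often described by several networks and by a table of covariates.
If all of these reflect one division into communities, it is natural to ask how accurately the pooled data determine that division.
For a single two block stochastic block model of diverging degree, the limiting minimum mean square error (MMSE) was found by Deshpande, Abbe and Montanari \cite{DAM}.
Deshpande, Sen, Montanari and Mossel \cite{DSMM} added Gaussian covariates and located the detection threshold.
Ma and Nandy \cite{MN} allowed $m$ networks together with covariates, and obtained both the threshold and the limiting MMSE.
Thresholds for bounded degrees were later established in \cite{LS,GHL}.

The known routes to the MMSE formula pass through the limit of the mutual information.
Following \cite{DAM}, the proof in \cite{MN} replaces the networks by Gaussian matrices using Lindeberg's method.
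It then establishes state evolution for an approximate message passing (AMP) algorithm with two orbits, and proves the algorithm optimal by integrating its error from a boundary value supplied by \cite{Mio}.
An approximate I-MMSE identity carries the result back to the networks.
One could replace AMP by the general variational formulas for Gaussian spiked models \cite{Ree,CMX}, which rest on adaptive interpolation or on Hamilton--Jacobi equations.
One would still have to make the Gaussian approximation, solve the variational problem and differentiate its value.
See \cite{YLS} for such a program in more general multilayer models, and \cite{BCM} for an interpolation performed directly on a single network.

The formula itself involves only a scalar fixed point equation.
This paper derives that equation directly, by means of two observations.
\begin{itemize}
\item \emph{One bound gives the fixed point equation.}
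When some labels are revealed, a single chi-square computation handles the Bernoulli and the Gaussian data at once, for a new vertex and for a new feature.
The resulting equation has only one root, so no free energy is needed to choose among its solutions.
\item \emph{Held-out edges remove the revealed labels.}
The edges among $\delta n$ vertices carry conditional information of order $\delta^2 n$ times the MMSE.
Revealing $\delta^3 n$ labels lowers this information by at most $\delta^3 n\log 2$, and hence cannot lower the MMSE by much.
\end{itemize}
Beyond elementary probability and information theory, we use only Lindeberg's central limit theorem and the standard bound on the expected norm of a Gaussian matrix.

Several of the ideas are borrowed.
The closest earlier arguments are those of Lelarge and Miolane \cite{LM} and Miolane \cite[Section 5.2]{Mio}.
For Gaussian noise, they reveal a few coordinates and adapt Talagrand's cavity computations \cite{Tal}, and they obtain fixed point equations for the overlaps in the course of computing the free energy.
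Decorrelation by revealing labels is the pinning lemma of Montanari \cite{Mon}, which we use in the variance form of Raghavendra and Tan \cite{RT}.
Revealed labels are combined with uniqueness of a fixed point in \cite{ACGP}, to compute the entropy of the sparse block model.
The two-sample expression for the chi-square divergence of a mixture is classical \cite{IS}.
The concavity of the scalar map and the link between the information in an edge and the MMSE both appear in \cite{DAM}.
We prove each of these ingredients in the form needed. Our contribution is their assembly into a proof that bypasses the limiting mutual information.

\paragraph*{Paper organization}
Section \ref{sec:results} states the theorems of \cite{MN} and outlines the argument.
Its three steps occupy Sections \ref{sec:pin}--\ref{sec:holdout} and are combined in Section \ref{sec:proof}.
Section \ref{sec:conclusion} comments on the scope of the method.
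All lemmas are proved in the appendices.

\section{The Threshold and the Limiting MMSE}
\label{sec:results}

\subsection{Model}

Let $x$ be uniform on $\{\pm1\}^n$, let $v\sim N(0,I_p)$, and let $R$ be a $p\times n$ matrix of independent standard Gaussians, all three independent.
We observe
\[
B=\sqrt{\mu/n}\;v x^\top+R
\]
and $m$ undirected networks $G=(G^{(1)},\dots,G^{(m)})$.
Given $(x,v,R)$, their entries are independent with
\[
G^{(i)}_{jl}\sim\Bern(\bar p_i+\Delta_i x_jx_l),\qquad i\le m,\quad j<l\le n .
\]
Thus the edge probabilities $a_n^{(i)}/n$ and $b_n^{(i)}/n$ of \cite{MN} are $\bar p_i\pm\Delta_i$.
As in that paper, $m\ge1$ and $\mu\ge0$ are fixed, and as $n\to\infty$,
\begin{equation}
\label{eq:assume}
\frac np\to c\in(0,\infty),\qquad
n\bar p_i(1-\bar p_i)\to\infty,\qquad
\frac{n\Delta_i^2}{\bar p_i(1-\bar p_i)}=\lambda_i\in(0,\infty)\ \text{ is fixed}.
\end{equation}
Put $\lambda=\sum_i\lambda_i$ and $\eta=\max_i|\Delta_i|/(\bar p_i(1-\bar p_i))$.
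By \eqref{eq:assume}, $\eta\to0$.
If $|\rho-\bar p_i|\le|\Delta_i|$, then $\rho/\bar p_i$ and $(1-\rho)/(1-\bar p_i)$ are within $\eta$ of $1$.
Hence, uniformly in such $\rho$,
\begin{equation}
\label{eq:fisher}
\frac{\Delta_i^2}{\rho(1-\rho)}=\frac{\lambda_i}{n}\,(1+O(\eta)).
\end{equation}
Throughout, $n$ is large, logarithms are natural, and $\|\cdot\|$ is the Euclidean norm.

\subsection{The Threshold for Detection}

Let $\Overlap_n=\sup_{\sigma}\E|x^\top\sigma(G,B)|/n$, where the supremum is over estimators with values in $\{\pm1\}^n$.

\begin{thm}[\cite{MN}, Theorem 2.1]
\label{thm:threshold}
Assume \eqref{eq:assume}.
If $\lambda+\mu^2/c\le1$, then $\Overlap_n\to0$.
If $\lambda+\mu^2/c>1$, then $\liminf_n\Overlap_n>0$.
\end{thm}
\begin{proof}
Combine Theorem \ref{thm:main} and Lemma \ref{lem:overlap} below.
\end{proof}

\subsection{The Limiting MMSE}

\paragraph{The estimation error}
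Define
\[
\MMSE_n=\frac1{n^2}\,\E\big\|xx^\top-\E[xx^\top\mid G,B]\big\|_F^2
=1-\frac1{n^2}\,\E\big\|\E[xx^\top\mid G,B]\big\|_F^2 .
\]
\begin{lem}
\label{lem:overlap}
We have $1-\MMSE_n\le\Overlap_n\le(1-\MMSE_n)^{1/4}$.
\end{lem}
\begin{proof}
See Section \ref{pf:overlap}.
\end{proof}

\paragraph{The scalar equation}
For $Z\sim N(0,1)$ and $\gamma,z\ge0$, set
\[
\psi(\gamma)=\E\tanh^2(\gamma+\sqrt\gamma Z),\qquad
F(z)=\psi\Big(\lambda z+\frac{\mu^2}{c}\,\frac{z}{1+\mu z}\Big).
\]
Here $1-\psi(\gamma)$ is the MMSE of a uniform sign observed in Gaussian noise at signal-to-noise ratio $\gamma$.
Let $z_*$ be the largest non-negative solution of $z=F(z)$.

\begin{thm}[\cite{MN}, Theorem 2.2]
\label{thm:main}
Assume \eqref{eq:assume}. Then
\[
\lim_{n\to\infty}\MMSE_n=1-z_*^2 .
\]
The limit equals $1$ if $\lambda+\mu^2/c\le1$, and is smaller than $1$ if $\lambda+\mu^2/c>1$.
\end{thm}

The next lemma contains all that we need about the scalar equation.

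\begin{lem}
\label{lem:scalar}
The function $\psi$ is $1$-Lipschitz, and $z_*>0$ if and only if $\lambda+\mu^2/c>1$.
For $0<\eps<\alpha\le1$, the equation
\begin{equation}
\label{eq:fixed}
z=\eps+(\alpha-\eps)F(z)
\end{equation}
has a unique solution $z(\eps,\alpha)$ in $[0,1]$, and $z(\eps,\alpha)\to z_*$ as $(\eps,\alpha)\to(0,1)$.
\end{lem}
\begin{proof}
See Section \ref{pf:scalar}.
\end{proof}

\subsection{Plan of the Proof}

\paragraph{Revealing labels}
We keep the data on about $\alpha n$ vertices and reveal about $\eps n$ of their labels.
For a suitable number of revealed labels, the posterior covariance of the labels and of $v$ is small.

\paragraph{Adding a vertex or a feature}
Because the covariance is small, the data attached to one more vertex or feature behave as if all other unknowns were equal to their posterior means.
Estimating the new unknown is then a scalar problem.
By exchangeability, the squared norm of the posterior mean of the labels, divided by $n$, nearly solves \eqref{eq:fixed}.

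\paragraph{Removing the revealed labels}
Extra information lowers the error, so the case $\alpha=1$ bounds $\MMSE_n$ from below.
For the upper bound we take $\alpha<1$ and hold out the edges among the remaining vertices.

\section{Decorrelation by Revealed Labels}
\label{sec:pin}

For $k\le N\le n$ and $r\le p$, let $\cF_{N,r,k}$ be the $\sigma$-field generated by the networks restricted to the vertices $1,\dots,N$, the upper left $r\times N$ block of $B$, and the labels $x_1,\dots,x_k$.
Write
\[
\Sigma_{N,r,k}=\Cov\big((x_1,\dots,x_N,v_1,\dots,v_r)\mid\cF_{N,r,k}\big).
\]

\begin{lem}
\label{lem:pin}
Fix $0<\eps<\alpha\le1$ and let $N=\lceil\alpha n\rceil$.
There is a deterministic sequence $k=k_n$ with $k/n\to\eps$ such that
\[
\|\Sigma_{N,p,k}\|_F+\|\Sigma_{N-1,p,k}\|_F+\|\Sigma_{N,p-1,k}\|_F=o_P(n).
\]
\end{lem}
\begin{proof}
See Section \ref{pf:pin}.
\end{proof}

From now on, $N$ and $k$ are as in this lemma. We write $\cF=\cF_{N,p,k}$ and
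\[
\hat x=\E[(x_1,\dots,x_N)\mid\cF],\qquad \hat v=\E[v\mid\cF],\qquad
Q=\frac{\|\hat x\|^2}{n},\qquad V=\frac{\|\hat v\|^2}{n}.
\]

\section{The Asymptotic Overlap with Revealed Labels}
\label{sec:cavity}

\subsection{Adding a Vertex or a Feature}

We single out either vertex $N$ or feature $p$, and treat the two cases together in the following notation.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
 & Vertex case & Feature case\\
\hline
new unknown $s$ & $x_N$ & $v_p$\\
other unknowns $\theta$ & $(x_1,\dots,x_{N-1},v)$ & $(x_1,\dots,x_N,v_1,\dots,v_{p-1})$\\
old data $\cF^\circ$ & $\cF_{N-1,p,k}$ & $\cF_{N,p-1,k}$\\
new data $y$ & $(G^{(i)}_{jN})_{i\le m,\,j<N}$ and $(B_{lN})_{l\le p}$ & $(B_{pj})_{j\le N}$\\
scalar map $h(Q,V)$ & $\psi(\lambda Q+\mu V)$ & $\mu Q/(1+\mu Q)$\\
\hline
\end{tabular}
\end{center}
In both cases $\cF$ is generated by $\cF^\circ$ and $y$, and $s$ is independent of $(\theta,\cF^\circ)$.
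Given $(s,\theta,\cF^\circ)$, the new data have a product law $\nu_{s,\theta}$.
Its factors are $\Bern(\bar p_i+\Delta_i s x_j)$ and $N(\sqrt{\mu/n}\,s v_l,1)$ in the vertex case, and $N(\sqrt{\mu/n}\,s x_j,1)$ in the feature case.
These formulas still define a law when $\theta$ is replaced by
\[
\theta^\circ=(x^\circ,v^\circ)=\E[\theta\mid\cF^\circ].
\]
Let $\av{\cdot}$ denote the average over the law of $\theta$ given $\cF^\circ$, so that $\av{\nu_{s,\theta}}$ is the law of $y$ given $(s,\cF^\circ)$.
Finally, put $Q^\circ=\|x^\circ\|^2/n$, $V^\circ=\|v^\circ\|^2/n$ and $\hat s=\E[s\mid\cF]$.

The first lemma says that we may replace $\theta$ by its mean, and that the new data barely move this mean.
Here $\|\cdot\|_1$ is the $L^1$ distance between densities.

\begin{lem}
\label{lem:cavity}
In both cases the following hold.
\begin{enumerate}
\item[(a)] For each fixed value of $s$, $\|\av{\nu_{s,\theta}}-\nu_{s,\theta^\circ}\|_1=o_P(1)$.
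\item[(b)] $Q-Q^\circ=o_P(1)$ and $V-V^\circ=o_P(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
See Section \ref{pf:cavity}.
\end{proof}

The second lemma solves the scalar problem that remains.

\begin{lem}
\label{lem:site}
In both cases, $\E[\hat s^2\mid\cF^\circ]=h(Q^\circ,V^\circ)+o_P(1)$.
\end{lem}
\begin{proof}
See Section \ref{pf:site}.
\end{proof}

\subsection{The Fixed Point Equation}

\begin{thm}
\label{thm:pinned}
We have $Q\to z(\eps,\alpha)$ in probability, and $\E\hat x_N^2\to F(z(\eps,\alpha))$.
\end{thm}
\begin{proof}
Let $A$ be the average of $\hat x_j^2$ over $k<j\le N$ in the vertex case, and the average of $\hat v_l^2$ over $l\le p$ in the feature case.
That is, $A=(nQ-k)/(N-k)$ or $A=nV/p$.
Then $T=A-h(Q,V)$ is a Lipschitz function of $(Q,V)$, uniformly in $n$.
Let $T^\circ$ be the same function evaluated at $(Q^\circ,V^\circ)$.
Permuting the unrevealed vertices or the features changes neither the law of the model nor $(Q,V)$. Therefore
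\begin{align*}
\E[T\tanh T]
&=\E\big[(\hat s^2-h(Q,V))\tanh T\big]\\
&=\E\big[(\hat s^2-h(Q^\circ,V^\circ))\tanh T^\circ\big]+o(1)=o(1).
\end{align*}
The second equality uses Lemma \ref{lem:cavity}(b), with $0\le h\le1$ and $\E\hat s^4\le\E s^4\le3$.
The third follows by conditioning on $\cF^\circ$ and using Lemma \ref{lem:site}, with $\E[\hat s^2\mid\cF^\circ]\le1$.
Hence $T=o_P(1)$ in both cases, which means that
\[
Q=\eps+(\alpha-\eps)\,\psi(\lambda Q+\mu V)+o_P(1),\qquad
V=\frac1c\,\frac{\mu Q}{1+\mu Q}+o_P(1).
\]
Substitution gives $Q-\eps-(\alpha-\eps)F(Q)=o_P(1)$.
The left side is a continuous function of $Q\in[0,1]$ whose only zero is $z(\eps,\alpha)$, so $Q\to z(\eps,\alpha)$ in probability.
Finally, $\E\hat x_N^2=(n\E Q-k)/(N-k)$, which tends to $F(z(\eps,\alpha))$ by \eqref{eq:fixed}.
\end{proof}

\section{An Inequality from Held-Out Edges}
\label{sec:holdout}

The next lemma bounds the error in the original problem, where no label is revealed, in terms of the accuracy of $\hat x_N$.

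\begin{lem}
\label{lem:holdout}
For $0<\eps<\alpha<1$,
\[
\MMSE_n\le1-\big(\E\hat x_N^2\big)^2+\frac{4\eps\log2}{\lambda(1-\alpha)^2}+o(1).
\]
\end{lem}
\begin{proof}
See Section \ref{pf:holdout}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

First take $\alpha=1$, so that $\cF$ contains $(G,B)$.
We have $\E[xx^\top\mid\cF]=\hat x\hat x^\top+\Cov(x\mid\cF)$.
By Lemma \ref{lem:pin}, the Frobenius norm of this matrix is $nQ+o_P(n)$, and it is at most $n$.
Theorem \ref{thm:pinned} now gives
\[
\MMSE_n\ge1-\frac1{n^2}\,\E\big\|\E[xx^\top\mid\cF]\big\|_F^2\longrightarrow1-z(\eps,1)^2 .
\]
Letting $\eps\to0$ and using Lemma \ref{lem:scalar}, we get $\liminf_n\MMSE_n\ge1-z_*^2$.

Next take $\alpha=1-\delta$ and $\eps=\delta^3$ with $0<\delta<1/2$.
By Lemma \ref{lem:holdout} and Theorem \ref{thm:pinned},
\[
\limsup_n\MMSE_n\le1-F\big(z(\delta^3,1-\delta)\big)^2+\frac{4\delta\log2}{\lambda}.
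\]
As $\delta\to0$, the right side tends to $1-F(z_*)^2=1-z_*^2$.
This proves the formula, and the two regimes are given by Lemma \ref{lem:scalar}.
\qed

\section{Concluding Remarks}
\label{sec:conclusion}

The layers entered the proof only through $\sum_i\lambda_i=\lambda$ and $\eta\to0$.
Subject to these two conditions, the same proof allows $m$ and the $\lambda_i$ to vary with $n$, and the $\Delta_i$ to have either sign.

The argument relies on the uniqueness of the root of \eqref{eq:fixed}.
For priors that produce several roots, some further input, such as the free energy, is needed to select one.
The argument also provides no efficient estimator, so it does not replace the analysis of AMP in \cite{MN}, which is a separate contribution of that paper.

\appendix

\section{Proofs for Section \ref{sec:results}}

\subsection{Proof of Lemma \ref{lem:overlap}}
\label{pf:overlap}

Let $\Omega=\E[xx^\top\mid G,B]$, so that $\E\|\Omega\|_F^2=n^2(1-\MMSE_n)$.
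Any estimator $\sigma$ satisfies
\[
\E(x^\top\sigma)^2=\E\,\sigma^\top\Omega\sigma\le n\,\E\|\Omega\|_F\le n^2(1-\MMSE_n)^{1/2},
\]
which gives the upper bound.
For the lower bound, let $\sigma$ be an independent draw from the posterior of $x$.
Then $\E|x^\top\sigma|/n\ge\E(x^\top\sigma)^2/n^2=\E\|\Omega\|_F^2/n^2$.
The deterministic estimator that maximizes $\E[|x^\top\sigma|\mid G,B]$ does at least as well.
\qed

\subsection{Proof of Lemma \ref{lem:scalar}}
\label{pf:scalar}

For $\gamma>0$, the density $f$ of $Y=\gamma+\sqrt\gamma Z$ satisfies $f(-t)=e^{-2t}f(t)$.
Hence $\E[g(Y)\tanh Y]=\E[g(Y)\tanh^2Y]$ for every bounded even $g$, and in particular $\psi(\gamma)=\E\tanh Y$.
Gaussian integration by parts, followed by this identity with $g=\sech^2$, gives
\[
\psi'(\gamma)=\E\big[\tanh'Y+\tfrac12\tanh''Y\big]=\E\big[(1-\tanh Y)\sech^2Y\big]=\E\sech^4Y\in(0,1].
\]
The variable $|Y|=\sqrt\gamma\,|\sqrt\gamma+Z|$ is strictly stochastically increasing in $\gamma$.
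So $\psi$ is increasing, $1$-Lipschitz and strictly concave, with $\psi(0)=0$, $\psi'(0)=1$ and $\psi<1$.

The argument of $\psi$ in the definition of $F$ is concave and strictly increasing in $z$.
Thus $F$ is strictly concave, and $F(z)/z$ decreases strictly on $(0,\infty)$ from $F'(0)=\lambda+\mu^2/c$ to $0$.
It follows that $z_*>0$ exactly when $\lambda+\mu^2/c>1$, and that $F(z)/z$ is above $1$ on $(0,z_*)$ and below $1$ on $(z_*,\infty)$.

Likewise, $(\eps+(\alpha-\eps)F(z))/z$ decreases strictly from $\infty$ and is below $1$ at $z=1$.
So it equals $1$ at a single point $z(\eps,\alpha)$, which lies in $(0,1)$.
As $(\eps,\alpha)\to(0,1)$, this ratio converges pointwise to $F(z)/z$, and therefore $z(\eps,\alpha)\to z_*$.
\qed

\section{Proof of Lemma \ref{lem:pin}}
\label{pf:pin}

Consider any $N\le n$ and $r\le p$, and let $C_k=\Cov((x_1,\dots,x_N)\mid\cF_{N,r,k})$.
Once $x_{k+1}$ is revealed, we may correct the posterior mean of $x_j$ by $C_k(j,k+1)$ times the centered value of $x_{k+1}$.
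As $x_{k+1}$ has conditional variance at most $1$, this lowers the conditional squared error by at least $C_k(j,k+1)^2$.
Summing over $j$ and using the exchangeability of the unrevealed vertices,
\[
\E\tr C_k-\E\tr C_{k+1}\ge\E\sum_jC_k(j,k+1)^2=\frac{\E\|C_k\|_F^2}{N-k}.
\]
Since $\tr C_0\le N$, telescoping gives $\sum_{k<N}\E\|C_k\|_F^2\le n^2$.
Add these bounds for the three pairs $(N,r)$ in the lemma.
Then some $k\in[\eps n,\eps n+\sqrt n]$ has $\E\|C_k\|_F^2\le3n^2/\lfloor\sqrt n\rfloor$ for all three pairs.

It remains to include $v$. Let $B'$ be the observed block of $B$.
Given $\cF_{N,r,k}$ and $x'=(x_1,\dots,x_N)$, the vector $(v_1,\dots,v_r)$ is Gaussian with mean $\Lambda x'$ and covariance $\tau I_r$, where $\tau=(1+\mu N/n)^{-1}\le1$ and $\Lambda=\tau\sqrt{\mu/n}\,B'$.
By the law of total covariance,
\[
\|\Sigma_{N,r,k}\|_F\le(1+\|\Lambda\|_\op^2)\,\|C_k\|_F+\sqrt p .
\]
Now $\|B'\|_\op\le\sqrt\mu\,\|v\|+\|R\|_\op$, and $\E\|R\|_\op\le\sqrt n+\sqrt p$ by \cite[Theorem 5.32]{Ver}.
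Hence $\|\Lambda\|_\op=O_P(1)$, and the right side is $o_P(n)$.
\qed

\section{Proofs for Section \ref{sec:cavity}}

\subsection{Proof of Lemma \ref{lem:cavity}}
\label{pf:cavity}

Fix $s$, and write $\nu^\circ=\nu_{s,\theta^\circ}$, $L_\theta=d\nu_{s,\theta}/d\nu^\circ$, $\xi=\theta-\theta^\circ$ and $\Sigma=\Cov(\theta\mid\cF^\circ)$.
By Lemma \ref{lem:pin}, $\|\Sigma\|_F=o_P(n)$.
Inside $\av{\cdot}$, superscripts $1$ and $2$ denote independent draws.

\paragraph{The chi-square computation}
Take the densities of $\Bern(\rho+a)$ and $\Bern(\rho+a')$ with respect to $\Bern(\rho)$.
Their product has integral $1+aa'/(\rho(1-\rho))$, which lies between $0$ and $\exp(aa'/(\rho(1-\rho)))$.
For $N(\rho+a,1)$ and $N(\rho+a',1)$ with respect to $N(\rho,1)$, the integral is $e^{aa'}$.
Multiplying over the coordinates of $y$ gives
\[
0\le K:=\int L_{\theta^1}L_{\theta^2}\,d\nu^\circ\le e^S,\qquad S=\sum_jd_j\,\xi^1_j\xi^2_j .
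\]
Here $j$ runs over the coordinates of $\theta$, and the weights $d_j$ are $\cF^\circ$-measurable.
By \eqref{eq:fisher} they lie in $[0,C/n]$, where $C=2\lambda+\mu s^2$. Consequently
\begin{equation}
\label{eq:Ssmall}
\av{S^2}=\sum_{j,l}d_jd_l\,\Sigma_{jl}^2\le C^2\|\Sigma\|_F^2/n^2=o_P(1).
\end{equation}
Also $2|S|\le C(\|\xi^1\|^2+\|\xi^2\|^2)/n$.
Using $\|\xi\|^2\le2\|\theta\|^2+2\|\theta^\circ\|^2$ and the Cauchy--Schwarz and Jensen inequalities,
\[
\E e^{C\|\xi\|^2/n}\le\E e^{4C\|\theta\|^2/n}\le e^{4C}(1-8C/n)^{-p/2}=O(1).
\]
Therefore
\begin{equation}
\label{eq:Stight}
\av{e^{2|S|}}\le\av{e^{C\|\xi\|^2/n}}^2=O_P(1).
\end{equation}

\paragraph{Part (a)}
By \eqref{eq:Ssmall} and \eqref{eq:Stight},
\[
\|\av{\nu_{s,\theta}}-\nu^\circ\|_1^2\le\int(\av{L_\theta}-1)^2d\nu^\circ=\av K-1
\le\av{|S|e^{|S|}}\le\av{S^2}^{1/2}\av{e^{2|S|}}^{1/2}=o_P(1).
\]

\paragraph{Part (b)}
Given $(s,\cF^\circ)$, the new data have density $\av{L_\theta}$ with respect to $\nu^\circ$, and Bayes' rule gives $\E[\xi\mid\cF,s]=\av{\xi L_\theta}/\av{L_\theta}$.
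Hence
\[
D(s):=\E\Big[\big\|\E[\xi\mid\cF,s]\big\|\ \Big|\ \cF^\circ,s\Big]=\int\|\av{\xi L_\theta}\|\,d\nu^\circ .
\]
Since $\av{(\xi^1\cdot\xi^2)^2}=\|\Sigma\|_F^2$, the Cauchy--Schwarz inequality and \eqref{eq:Stight} yield
\[
D(s)^2\le\int\|\av{\xi L_\theta}\|^2d\nu^\circ=\av{(\xi^1\cdot\xi^2)K}\le\|\Sigma\|_F\,\av{e^{2|S|}}^{1/2}=o_P(n).
\]
Moreover $D(s)\le\av{\|\xi\|}$, whose second moment is at most $n+p$.
Thus $\E D(s)/\sqrt n\to0$ for each fixed $s$, with a bound uniform in $s$.
Integrating over $s$ and applying Jensen's inequality, we get
\[
\E\big\|\E[\theta\mid\cF]-\theta^\circ\big\|=o(\sqrt n).
\]
Both vectors in this difference have norm $O_P(\sqrt n)$.
The remaining coordinate contributes $\hat s^2/n=o_P(1)$ to $Q$ or to $V$, and (b) follows.
\qed

\subsection{Proof of Lemma \ref{lem:site}}
\label{pf:site}

\paragraph{Replacing $\theta$ by its mean}
For a family of laws $\nu=(\nu_s)$, draw $s$ from its prior and $y$ from $\nu_s$, and let
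\[
J(\nu)=\E\big(\E[s\mid y]\big)^2=\sup_f\E\big[2sf(y)-f(y)^2\big].
\]
Restricting to $|f|\le M$ lowers the supremum by at most $\E(|s|-M)_+^2$, as we see by truncating $\E[s\mid y]$ and using Jensen's inequality.
Hence any two families satisfy
\[
|J(\nu)-J(\nu')|\le\E(|s|-M)_+^2+\E\big[(2M|s|+M^2)\,\|\nu_s-\nu'_s\|_1\big],
\]
where the expectations are over $s$ alone.
Apply this conditionally on $\cF^\circ$, with $\nu_s=\av{\nu_{s,\theta}}$ and $\nu'_s=\nu_{s,\theta^\circ}$.
Then $J(\nu)=\E[\hat s^2\mid\cF^\circ]$.
For fixed $M$, the last term is $o_P(1)$ by Lemma \ref{lem:cavity}(a) and dominated convergence.
Letting $M\to\infty$, we obtain $\E[\hat s^2\mid\cF^\circ]=J(\nu')+o_P(1)$.
It remains to evaluate $J(\nu')$, treating $\theta^\circ$ as fixed.

\paragraph{The feature case}
Under $\nu'$ we have $y\sim N(s\sqrt{\mu/n}\,x^\circ,I_N)$ with $s\sim N(0,1)$.
So $J(\nu')=\mu Q^\circ/(1+\mu Q^\circ)$.

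\paragraph{The vertex case}
Under $\nu'$ we have $\E[s\mid y]=\tanh\ell$, where half the log-likelihood ratio is
\[
\ell=\sum_{i\le m}\sum_{j<N}\artanh(x^\circ_jW_{ij})+\sqrt{\frac\mu n}\sum_{l\le p}v^\circ_lB_{lN},
\qquad W_{ij}=\frac{\Delta_i(G^{(i)}_{jN}-\bar p_i)}{\bar p_i(1-\bar p_i)}.
\]
Given $s$, all terms are independent, and the Gaussian part has law $N(s\mu V^\circ,\mu V^\circ)$.
The variable $W_{ij}$ satisfies $|W_{ij}|\le\eta$ and has mean $sx_j^\circ\lambda_i/n$.
By \eqref{eq:fisher}, its variance is $(1+O(\eta))\lambda_i/n$.
Since $|\artanh t-t|\le|t|^3$ for $|t|\le1/2$, dropping $\artanh$ changes $\ell$ by at most $\eta\sum W_{ij}^2$, whose mean is $O(\eta)$.

The sum $\sum x_j^\circ W_{ij}$ has mean $s\lambda Q^\circ$, variance $\lambda Q^\circ+O(\eta)$, and terms bounded by $\eta$.
Consider any deterministic sequence of values of $\theta^\circ$ along which $(Q^\circ,V^\circ)$ converges, and put $\gamma=\lim(\lambda Q^\circ+\mu V^\circ)$.
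By Lindeberg's theorem, $s\ell$ converges in law to $N(\gamma,\gamma)$. (If $Q^\circ\to0$, the Bernoulli sum simply tends to $0$.)
Hence $J(\nu')=\E\tanh^2\ell\to\psi(\gamma)$.
By a subsequence argument, $J(\nu')-\psi(\lambda Q^\circ+\mu V^\circ)\to0$ uniformly over $\theta^\circ$ with $V^\circ$ bounded.
This suffices, because $\E V^\circ\le p/n$.
\qed

\section{Proof of Lemma \ref{lem:holdout}}
\label{pf:holdout}

\paragraph{The information in one edge}
Let $g=G^{(i)}_{jl}$ and $t=x_jx_l$.
Let $\cA$ be generated by $B$, some entries of $G$ other than $g$, and some labels, and put $\hat t=\E[t\mid\cA]$.
The binary entropy function $H$ has $H''(\rho)=-1/(\rho(1-\rho))$.
Expand it to second order about $\bar p_i+\Delta_i\hat t$.
The linear term has mean zero, so \eqref{eq:fisher} gives
\begin{equation}
\label{eq:edge}
I(x;g\mid\cA)=\E\big[H(\bar p_i+\Delta_i\hat t\,)-H(\bar p_i+\Delta_it)\big]
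=(1+O(\eta))\,\frac{\lambda_i}{2n}\,\E\Var(t\mid\cA),
\end{equation}
uniformly in $g$ and $\cA$.

\paragraph{The held-out block}
Let $U=\{N,\dots,n\}$ and $u=|U|$.
Let $G_U$ consist of the entries of $G$, in all layers, with both endpoints in $U$.
Let $\cD$ be generated by all other entries of $(G,B)$, and let $\cH$ be generated by $\cD$ and $x_1,\dots,x_k$.
By the chain rule,
\begin{equation}
\label{eq:chain}
I(x;G_U\mid\cD)=I(x_1,\dots,x_k;G_U\mid\cD)+I(x;G_U\mid\cH)\le k\log2+I(x;G_U\mid\cH).
\end{equation}
Expand $I(x;G_U\mid\cD)$ and $I(x;G_U\mid\cH)$ one entry of $G_U$ at a time, and apply \eqref{eq:edge}.
In the first expansion we always condition on part of $(G,B)$, so each expected variance is at least $\E\Var(x_jx_l\mid G,B)\ge\MMSE_n$.
In the second we always condition on at least $\cH$.
So each expected variance is at most $w=\E\Var(x_jx_l\mid\cH)$, which is the same for all distinct $j,l\in U$.
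With $\kappa=\binom u2\lambda/(2n)\sim\lambda(1-\alpha)^2n/4$, inequality \eqref{eq:chain} becomes
\[
\MMSE_n\le w+\frac{k\log2}{\kappa}+o(1)=w+\frac{4\eps\log2}{\lambda(1-\alpha)^2}+o(1).
\]

\paragraph{Bounding $w$}
Only one vertex of $U$ lies in $\{1,\dots,N\}$, so $\cF\subset\cH$.
By symmetry within $U$, it follows that $\E(\E[x_j\mid\cH])^2\ge\E\hat x_N^2$ for every $j\in U$.
Write $x_U=(x_j)_{j\in U}$.
Covariance matrices are positive semidefinite, so $\|\E[x_Ux_U^\top\mid\cH]\|_F\ge\|\E[x_U\mid\cH]\|^2$.
By Jensen's inequality,
\[
u(u-1)\,w=u^2-\E\big\|\E[x_Ux_U^\top\mid\cH]\big\|_F^2\le u^2-u^2\big(\E\hat x_N^2\big)^2 .
\]
Thus $w\le1-(\E\hat x_N^2)^2+o(1)$, which proves the lemma.
\qed

\end{document}
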